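# Sharp rates for the spatial Itô–Stratonovich correction with irregular coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study spatial discretizations of Burgers-type systems with nonlinearity $F(u)+g(u)\partial_xu$ and additive space–time white noise. If $F$ and $g$ are $\alpha$-Hölder continuous, we show that the error equals the error of the linear equation up to a term of order $\varepsilon^{\min(1,\,1/2+\alpha)-\kappa}$, for every $\kappa>0$. This includes bounded measurable coefficients ($\alpha=0$), for which the Itô–Stratonovich correction is only a distribution. The exponent is optimal for every $\alpha$, already when $g$ is a gradient.

## 1. Introduction

We determine how fast spatial approximations converge for the system

$$\partial_tu=\nu\partial_x^2u+F(u)+g(u)\partial_xu+\xi,\qquad x\in\mathbb T=\mathbb R/2\pi\mathbb Z. \tag{1.1}$$

Here $u$ takes values in $\mathbb R^n$, $\nu>0$, $g$ is matrix-valued, and $\xi$ is space–time white noise.

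Hairer and Maas [9], confirming a prediction of Hairer and Voss [12], treated the case $g=\nabla G$ with $F,G\in\mathcal C^3$. They proved that approximations $u_\varepsilon$ at scale $\varepsilon$ converge at rate almost $1/8$ to the solution $\bar u$ of (1.1) with $F$ replaced by $F-\Lambda\Delta G$. The constant $\Lambda$ depends on the scheme. Hairer, Maas and Weber [10] obtained rate almost $1/6$, allowing nongradient $g$ and multiplicative noise. For additive noise, Hairer and Matetski [11] reached almost $1/2$ when $g\in\mathcal C^\infty$. For $g\in\mathcal C^p$ their method gives almost $1/2-1/p$.

For the usual schemes, the stochastic convolution $\psi$ and its approximation $\psi_\varepsilon$ already differ by order $\varepsilon^{1/2}$. This explicit Gaussian error hides the error caused by the nonlinearity. We prove that, for $\alpha$-Hölder coefficients,

$$u_\varepsilon=\bar u+(\psi_\varepsilon-\psi)+O\big(\varepsilon^{\min(1,\,1/2+\alpha)-\kappa}\big),$$

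and that the exponent is sharp. So the rate $1/2$ requires no continuity of the coefficients, and the nonlinear error has rate almost $1$ as soon as $\alpha\ge1/2$.

**Remark 1.1.** The case $\alpha=0$ covers every Lipschitz flux $G$. For $G(u)=|u|$ the correction is $-2\Lambda\delta_0(u)$, as in Tanaka's formula. The analogous extension of Itô's formula for Brownian motion is due to Föllmer, Protter and Shiryaev [6]. Heat equations with such reaction terms were solved in [2]. For their approximation when $g=0$, see [3, 8].

**Remark 1.2.** For $g=0$ and regular $F$, spatial rates above $1/2$ are known in negative norms [7], and for schemes that sample the linear part exactly [1]. For the Burgers equation, the temporal rate was recently improved in [4].

### 1.1. Statement of the main result

We use the schemes and initial conditions of [9]. Let $\Delta_\varepsilon$ and $Q_\varepsilon$ be the Fourier multipliers with symbols $-k^2f(\varepsilon|k|)$ and $h(\varepsilon|k|)$, and let
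$$D_\varepsilon u(x)=\varepsilon^{-1}\int u(x+\varepsilon y)\,\mu(dy).$$

**Assumption 1.3.** The function $f:[0,\infty)\to(0,\infty]$ is bounded away from zero, $h$ is bounded, and $h^2/f$ has bounded variation. Both $f$ and $h$ are twice differentiable at $0$, with value $1$ and derivative $0$. The signed measure $\mu$ satisfies $\int(1+y^4)|\mu|(dy)<\infty$, $\mu(\mathbb R)=0$ and $\int y\,\mu(dy)=1$.

The correction constant is
$$\Lambda=\frac1{2\pi\nu}\int_0^\infty\!\!\int\frac{(1-\cos yt)\,h^2(t)}{t^2f(t)}\,\mu(dy)\,dt .$$
Put $S_\varepsilon(t)=e^{-t(1-\nu\Delta_\varepsilon)}$ and $S_0(t)=e^{-t(1-\nu\partial_x^2)}$. For a two-sided cylindrical Wiener process $W$, set
$$\psi_\varepsilon(t)=\int_{-\infty}^tS_\varepsilon(t-r)Q_\varepsilon\,dW(r),\qquad \psi(t)=\int_{-\infty}^tS_0(t-r)\,dW(r).$$
Fix a deterministic $v_0$ belonging to $H^s$ for all $s<3/2$. The approximating equation is

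$$u_\varepsilon(t)=S_\varepsilon(t)v_0+\psi_\varepsilon(t)+\int_0^tS_\varepsilon(t-r)\big(F(u_\varepsilon)+g(u_\varepsilon)D_\varepsilon u_\varepsilon\big)(r)\,dr. \tag{1.2}$$

As in [9], the semigroups contain a damping term $-u$. It is removed in Corollary 1.6. A *solution* has locally bounded paths in $L^2$ and is adapted to a filtration $(\mathcal F_t)$ for which $W$ is a Wiener process. For bounded Lipschitz coefficients there is exactly one. For existence in general, see Remark 4.5.

We write $\mathcal C^\alpha$ for the bounded $\alpha$-Hölder functions, and $\mathcal C^0$ for the bounded **measurable** functions. A subscript $\delta$ on a coefficient denotes convolution with the Gaussian density of covariance $\delta I$.

**Theorem 1.4.** *Let $\alpha\in[0,1/2]$ and $F,g\in\mathcal C^\alpha$. There is a process $\bar u$, adapted to $W$ and depending on the scheme only through $\Lambda$, such that for all $T,\kappa>0$ and any solutions of (1.2),*
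$$\lim_{\varepsilon\to0}\mathbb P\Big(\sup_{t\le T}\|(u_\varepsilon-\bar u)(t)-(\psi_\varepsilon-\psi)(t)\|_{L^\infty}>\varepsilon^{1/2+\alpha-\kappa}\Big)=0. \tag{1.3}$$
*In particular, $u_\varepsilon\to\bar u$ uniformly, in probability, at every rate below $1/2$.*

*If $g=\nabla G$, then for each $t$, with the limit taken in probability in $L^2$,*
$$\bar u(t)=S_0(t)v_0+\psi(t)+\lim_{\delta\to0}\int_0^tS_0(t-r)\big(F_\delta(\bar u)+\partial_xG_\delta(\bar u)-\Lambda\Delta G_\delta(\bar u)\big)(r)\,dr. \tag{1.4}$$
*Moreover, $\bar u$ is then the limit of the classical solutions of the corrected equations with coefficients $F_\delta,G_\delta$.*

The last property singles out $\bar u$. We do not claim uniqueness among all solutions of (1.4).

**Theorem 1.5.** *Take $\nu=1$, $F=0$, $v_0=0$ and $f=h=1$, so that $\psi_\varepsilon=\psi$.*

*(a) Let $\alpha\in[0,1/2)$ and $\mu=(\delta_1-\delta_{-1})/2$. There is $G:\mathbb R^2\to\mathbb R^2$ with $\nabla G\in\mathcal C^\alpha$ such that, for all $T,\kappa>0$,*
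$$\limsup_{\varepsilon\to0}\mathbb P\Big(\sup_{t\le T}\|u_\varepsilon(t)-\bar u(t)\|_{L^\infty}>\varepsilon^{1/2+\alpha+\kappa}\Big)>0 .$$

*(b) Let $n=1$, $G(u)=u$ and $\mu=\delta_1-\delta_0$. For $T>0$, the first Fourier coefficient of $\varepsilon^{-1}(u_\varepsilon-\bar u)(T)$ converges to a nondegenerate Gaussian variable. Hence no smoothness assumption gives a rate above $1$.*

Under the hypotheses of [9] we obtain the following.

**Corollary 1.6.** *Let $F$ be locally Lipschitz and $g=\nabla G$ with $G\in\mathcal C^3$, without growth conditions, and with or without damping. Let $\tau_*$ be the blow-up time of the classical solution $\bar u$ of the corrected equation. There are stopping times $\tau_\varepsilon\to\tau_*$ in probability such that (1.3) holds with $\tau_\varepsilon$ in place of $T$ and exponent $1-\kappa$.*

If only the nonlinearity is discretized, these results describe the entire error. For the finite difference and Galerkin schemes of [9], $\psi_\varepsilon$ has no modes above $\pi/\varepsilon$. Then $\mathbb E|\psi_\varepsilon-\psi|^2\gtrsim\varepsilon$, and for $\alpha>0$ the bound (1.3) identifies the leading term of the error.

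Section 2 reduces the upper bounds to an estimate on increments. Sections 3 and 4 contain the analytic and probabilistic tools. Section 5 proves the increment estimate and identifies the limit. Section 6 proves Theorem 1.5.

## 2. Proof of the main result

We compare approximations with one another, so that all nonlinearities are functions. A *scheme* consists of $(f,h,\mu)$, a scale $\varepsilon\in(0,1]$ and a mollification parameter $\delta\in[0,1]$. We drop the index $\varepsilon$ and write
$$X=\psi_\varepsilon,\qquad \partial=\partial_x,\qquad \varphi=(F,g),\qquad N(u)=F_\delta(u)+g_\delta(u)Du .$$
Let $u=X+v$ solve (1.2) with nonlinearity $N$, and set
$$V_{a,b}=v(b)-S(b-a)v(a)=\int_a^bS(b-r)N(u(r))\,dr .$$
Primes refer to a second scheme with the same $\Lambda$, $\varphi$, $v_0$ and $W$. Hats denote differences, as in $\hat V=V-V'$. Fix $\eta\le1$ with $\eta\ge\max(\varepsilon,\delta,\varepsilon',\delta')$, and put
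$$\beta=\tfrac12+\alpha,\qquad \gamma=\tfrac34+\tfrac\alpha2,\qquad\text{so that }\beta\le\gamma\le1 .$$

Fix $T$, a small $\kappa>0$, $K\ge1$ and $p\ge1/\kappa$. We write $x^{a-}$ for $x^{a-C\kappa}$, where $C$ is an absolute constant that may change from line to line. Implicit constants may depend on the fixed parameters, on $v_0$, on $\|\varphi\|_{\mathcal C^\alpha}$ and on both triples $(f,h,\mu)$. They never depend on $\varepsilon,\delta,\varepsilon',\delta',\eta$. The symbol $\|\cdot\|$ is the norm of $L^2(\mathbb T)$.

**Theorem 2.1.** *There is an event $\Omega_T$ with $\mathbb P(\Omega_T^c)\le C/K$, where $C$ is independent of $K$, such that*
$$\Big(\mathbb E\,\mathbf 1_{\Omega_T}\sup_{t\le T}\|\hat v(t)\|_\infty^p\Big)^{1/p}\lesssim\eta^{\beta-}.$$

**Remark 2.2.** We decompose $N(u)$ by conditioning at dyadic times, as in stochastic sewing [13, 2, 3], and carry the expansion one step further. The second-order term is bilinear in $\varphi$. We show that it averages out unless its two factors can resonate in frequency. The resonant part produces the exponent $1/2+\alpha$. The averaging uses a dyadic form of the time-shifted Girsanov method of [15, 14].

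We now define the events. For $\rho>0$ let $\bar\rho=\rho\wedge1$ and
$$L(\rho)=(\bar\rho\vee\varepsilon^2)^{-1/4},\qquad \ell(\rho)=\bar\rho^{1/2}L(\rho).$$
Thus $\ell=\ell'\asymp\rho^{1/4}$ for $\eta^2\le\rho\le T$, and $\ell\ge(\rho/\eta)^{1/2}$ for $\rho\le\eta^2$.

For $x,x'\in L^2$, write $m=S(\rho)x$ and $m'=S'(\rho)x'$. Let $\mathcal K(x,x')$ be the smallest constant $\mathcal K$ such that, for all $\rho>0$,
$$\|\partial m\|_\infty\le\mathcal K\bar\rho^{-1/4-\kappa},\qquad \|Dm\|_\infty\le\mathcal KL(\rho)\bar\rho^{-\kappa}, \tag{2.1}$$
the primed versions of (2.1) hold, and
$$\|m-m'\|+\bar\rho^{1/2}\|\partial m-\partial m'\|+\bar\rho^{1/2}\|Dm-D'm'\|\le\mathcal K\eta^{1-\kappa}\bar\rho^{-1/4-\kappa}. \tag{2.2}$$
This seminorm is unchanged when the same constant is added to $x$ and $x'$. Put $\mathcal K(t)=\mathcal K(X(t),X'(t))$.

Let $\Omega_t\in\mathcal F_t$ be the event that $\sup_{0\le s\le t}\mathcal K(s)\le K$ and that, for both schemes,
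$$\|V_{a,b}\|\le K|b-a|^{1-\kappa}L(b-a)\qquad(0\le a<b\le t). \tag{2.3}$$
Write $[Z]_t=(\mathbb E\mathbf 1_{\Omega_t}\|Z\|^p)^{1/p}$, and $[Z]_{t,1}$ for the same expression with the $L^1(\mathbb T)$ norm. Our unknown is the finite quantity
$$\mathfrak D_t=\eta+\sup_{0\le a<b\le t}|b-a|^{-1/8}[\hat V_{a,b}]_b .$$

**Proof of Theorem 2.1.** Proposition 4.4 bounds $\mathbb P(\Omega_T^c)$. Proposition 5.5 states that
$$[\hat V_{a,b}]_b\lesssim\eta^{\beta-}|b-a|^{1/4}+|b-a|^{1/2-}\mathfrak D_b . \tag{2.4}$$
For $a<s<b$ we have $V_{a,b}=S(b-s)V_{a,s}+V_{s,b}$. By Section 3.1, this gives $[\hat V_{a,b}]_b\le[\hat V_{a,s}]_s+[\hat V_{s,b}]_b+C\eta$. Splitting intervals longer than $\theta$ at $b-\theta$, we find
$$\mathfrak D_{t+\theta}\le\mathfrak D_t+C_\theta\eta^{\beta-}+C\theta^{1/4}\mathfrak D_{t+\theta}.$$
Choosing $\theta$ small and iterating yields $\mathfrak D_T\lesssim\eta^{\beta-}$. Hence $[\hat V_{a,b}]_b\lesssim\eta^{\beta-}|b-a|^{1/4}$.

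Next apply the dyadic identity (3.3) to $V_{0,t}$ and $V'_{0,t}$, and take $L^\infty$ norms. The terms with $t_j\le\eta^2$ are $O(t_j^{1/2-})$ for each scheme. For every other $j$, the difference has $L^p$ norm on $\Omega_T$ bounded by a multiple of
$$t_j^{-1/4}\,\eta^{\beta-}t_j^{1/4}+\eta\, t_j^{-3/4}\,t_j^{3/4-}.$$
Also $\|(S-S')(t)v_0\|_\infty\lesssim\eta^{1-}$. This proves the claimed bound at each fixed $t$.

Finally, let $0\le t-s\le\eta^3$. On $\Omega_T$, (3.4) shows that
$$v(t)-v(s)=V_{s,t}+(S(t-s)-1)\Pi v(s)+(S(t-s)-1)(1-\Pi)v(s)$$
is $O(\eta^{1-})$ in $L^\infty$, where $\Pi$ is the projection of Section 3.1. It therefore suffices to take the maximum over $O(\eta^{-3})$ times. This costs a factor $\eta^{-3/p}$. ∎

**Proof of Theorem 1.4.** By Theorem 2.1, the processes $v$ with $\delta=\varepsilon$ are Cauchy in probability, uniformly on $[0,T]\times\mathbb T$. Their limit $\bar v$ depends on the scheme only through $\Lambda$. Set $\bar u=\psi+\bar v$.

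Letting $\varepsilon'=\delta'\to0$ in Theorem 2.1 shows that $\sup_t\|v-\bar v\|_\infty$ is $O((\varepsilon\vee\delta)^{\beta-})$ in probability. Taking $\delta=0$ proves (1.3). Letting $\varepsilon\to0$ first shows that the limits associated with $\varphi_\delta$ converge to $\bar u$.

By (3.2), $\mathbb E|\psi_\varepsilon-\psi|^2\lesssim\varepsilon$. Interpolation and Kolmogorov's criterion give the uniform bound $\varepsilon^{1/2-\kappa}$. Equation (1.4) is proved in Section 5.4. For the coefficients $\varphi_\delta$ it is the classical corrected equation, which has Lipschitz coefficients and a unique solution. ∎

**Proof of Corollary 1.6.** To remove the damping, replace $F(u)$ by $F(u)+u$. Cut off $F$ and $G$ smoothly outside the ball of radius $R+1$, and apply Theorem 1.4 with $\alpha=1/2$ and $T=R$. By (1.4), the limit is the classical solution of the truncated equation. With probability tending to one, neither equation sees the cutoff before $R\wedge\inf\{t:\|\bar u(t)\|_\infty\ge R\}$. Stop at this time, or earlier if $\|u_\varepsilon\|_\infty$ reaches $R+1$, and let $R=R_\varepsilon\to\infty$ sufficiently slowly. ∎

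## 3. Analytic tools

### 3.1. Semigroup bounds

Put $\omega_k=1+\nu k^2f(\varepsilon|k|)$ and $h_k=h(\varepsilon|k|)$, and let $d_k$ be the symbol of $D$. Assumption 1.3 gives
$$|d_k|\lesssim|k|\wedge\varepsilon^{-1},\qquad|d_k-ik|\lesssim\varepsilon k^2, \tag{3.1}$$
$$|e^{-t\omega_k}-e^{-t\omega_k'}|+|h_ke^{-t\omega_k}-h'_ke^{-t\omega'_k}|\lesssim(1\wedge\eta^2k^2)\,e^{-ct(1+k^2)}. \tag{3.2}$$
For (3.2), use Taylor's formula when $\eta|k|$ is small, and $\omega_k\gtrsim1+k^2$ otherwise. Write $D=\partial J$, where the multiplier $J$ is bounded and equals $1$ on constants.

It follows that $\hat S(t)$, $\widehat{JS}(t)$, $\widehat{SQ}(t)$ and $\widehat{JSQ}(t)$ have norm $O(\eta t^{-1/2})$ on $L^2$, and $O(\eta)$ from $H^1$ to $L^2$. For these operators and for $S(t)$, each derivative costs a factor $t^{-1/2}$. Passing from $L^1$ to $L^2$, or from $L^2$ to $L^\infty$, costs $t^{-1/4}$. All of these bounds follow from Plancherel's identity.

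Let $\Pi$ project onto $|k|\le c/\eta$. We choose $c$ so that $h_k,h'_k\ge1/2$ and $\omega_k,\omega_k'\lesssim1+k^2$ on this range.

With $t_j=2^{-j}(b-a)$ we have
$$V_{a,b}=\sum_{j\ge1}S(t_j)V_{b-2t_j,\,b-t_j}. \tag{3.3}$$
On $\Omega_b$ it follows from (2.3) that
$$\|V_{a,b}\|\lesssim|b-a|^{3/4-},\quad\|V_{a,b}\|_{H^1}\lesssim|b-a|^{1/4-},\quad\|V_{a,b}\|_{H^{3/2-}}+\|v(b)\|_{H^{3/2-}}\lesssim1. \tag{3.4}$$
We will also use $[\hat v(t)]_t\lesssim\mathfrak D_t$.

### 3.2. The averaged nonlinearity

Let $Z=\int_0^\rho S(\rho-t)Q\,dW(t)$. For any component $Z_i$, put
$$\sigma_\rho=\delta+\mathbb EZ_i(x)^2,\qquad\Lambda_\rho=-\mathbb E\,Z_i(x)DZ_i(x).$$

**Lemma 3.1.** *For $\rho\le T$ we have $\sigma_\rho\gtrsim\ell^2$, $|\Lambda_\rho|\lesssim\ell L$, $|\hat\sigma_\rho|\lesssim\eta$ and $|\Lambda_\rho-\Lambda|\lesssim\varepsilon\rho^{-1/2}$.*

**Proof.** We have $\sigma_\rho-\delta=\sum_kq_k$ and $\Lambda_\rho=-\sum_kq_k\operatorname{Re}d_k$, where
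$$q_k=\frac{h_k^2(1-e^{-2\rho\omega_k})}{4\pi\omega_k}\lesssim\rho\wedge(1+k^2)^{-1}.$$
For $|k|\le cL^2$ we have $q_k\gtrsim\bar\rho$, which gives the first bound. Since $|\operatorname{Re}d_k|\lesssim\varepsilon k^2\wedge\varepsilon^{-1}$, we get $|\Lambda_\rho|\lesssim1\wedge\rho^{1/2}\varepsilon^{-1}=\ell L$. The third bound follows from $|\hat q_k|\lesssim\eta^2\wedge k^{-2}$.

Next, $|\Lambda_\rho-\Lambda_\infty|\lesssim\varepsilon\sum_ke^{-c\rho k^2}\lesssim\varepsilon\rho^{-1/2}$. We compare $\Lambda_\infty$ with $\Lambda$ as in [9, Proposition 4.6]. Replacing $\omega_k$ by $\omega_k-1$ for $k\ne0$ changes $\Lambda_\infty$ by $O(\varepsilon)$. For each $y$, what remains is a Riemann sum of mesh $\varepsilon$ for the integrand defining $\Lambda$. That integrand has total variation $O(y^2)$. ∎

Write $m=S(\rho)u$ and $\sigma=\sigma_\rho$. Gaussian integration by parts gives the exact formula
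$$\mathcal N_\rho(u):=\mathbb E\,N(m+Z)=F_\sigma(m)+g_\sigma(m)Dm-\Lambda_\rho\operatorname{div}g_\sigma(m), \tag{3.5}$$
where the divergence is taken row by row. The last term is the source of the correction. The derivative of $\mathcal N_\rho$ is
$$d\mathcal N_\rho(u)z=A_\rho(u)S(\rho)z+g_\sigma(m)DS(\rho)z=\partial\big(g_\sigma(m)JS(\rho)z\big)+M_\rho(u)z, \tag{3.6}$$
where
$$A_\rho(u)=\nabla F_\sigma(m)+\nabla g_\sigma(m)Dm-\Lambda_\rho\nabla\operatorname{div}g_\sigma(m),$$
$$M_\rho(u)z=A_\rho(u)S(\rho)z-\partial(g_\sigma(m))\,JS(\rho)z .$$
We also set $\mathbf A_\rho=(A_\rho,\rho^{-1/2}g_\sigma(m))$ and
$$|\varphi|_\ell=\inf\{\|\nabla\varphi^1\|_\infty+\ell^{-1}\|\varphi^2\|_\infty:\varphi=\varphi^1+\varphi^2\}.$$
Note that $|\varphi|_\ell\lesssim\ell^{\alpha-1}\|\varphi\|_{\mathcal C^\alpha}$.

**Lemma 3.2.** *Let $u=x+y$ and $u'=x'+y'$, and put*
$$e_\rho=\eta^{1-}\rho^{-1/2}+\rho^{-1/4-}\|y-y'\|.$$
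*The following bounds hold with constants polynomial in $\mathcal K(x,x')$ and in the $H^1$ norms of $y,y',z,z'$. In (a) and (b) we only assume $\|\varphi\|_\infty\lesssim1$.*

*(a) For $\rho\le T$,*
$$\|\mathcal N_\rho(u)\|_\infty\lesssim\rho^{-1/4-},\qquad\|\mathbf A_\rho(u)\|_\infty\lesssim\rho^{-1/2-},\qquad\|M_\rho(u)\|_{L^2\to L^2}\lesssim\rho^{-1/4-}|\varphi|_\ell,$$
$$\|\mathbf A_\rho(u+z)-\mathbf A_\rho(u)\|\lesssim\rho^{-1/2-}\ell^{-1}\|z\|,\qquad\|M_\rho(u+z)-M_\rho(u)\|_{L^2\to L^1}\lesssim\rho^{-1/4-}\ell^{-2}\|z\|.$$

*(b) For $\rho\ge\eta^2$,*
$$\rho^{1/4}\|\hat{\mathcal N}_\rho\|+\rho^{1/2}\|\hat{\mathbf A}_\rho\|\lesssim e_\rho,\qquad\|\hat M_\rho\|_{L^2\to L^1}\lesssim\rho^{-1/4}e_\rho|\varphi|_\ell .$$

*(c) Suppose $z,z'$ are $O(\vartheta^3)$ in $L^2$ and $O(\vartheta)$ in $H^1$. Let $\Theta_\rho=\mathbf A_\rho(u+z)-\mathbf A_\rho(u)$. Then $\|\Theta_\rho\|\lesssim\rho^{-1/2-}\ell^{\alpha-1/2}\vartheta$. For $\rho\ge\eta^2$,*
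$$\|\hat\Theta_\rho\|\lesssim\rho^{-1/2-}\ell^{\alpha-1/2}\vartheta\,e_\rho+\rho^{-3/4-}(\|\hat z\|+\eta).$$

*(d) Let $\mathcal T=\mathcal N_\rho(u+z)-\mathcal N_\rho(u)-d\mathcal N_\rho(u)z$. Then $\|\mathcal T\|_{L^1}\lesssim\rho^{-1/2-}\ell^{-1}\|z\|^2$. If $\rho\ge\eta^2$ and $\|z\|+\|z'\|\lesssim\rho^{3/4-}$, then*
$$\|\hat{\mathcal T}\|_{L^1}\lesssim\rho^{1/2-}e_\rho+\rho^{0-}\|\hat z\|.$$

**Proof.** For $\sigma\gtrsim\ell^2$ and $j\ge1$ we have $\|\nabla^j\varphi_\sigma\|_\infty\lesssim\ell^{1-j}|\varphi|_\ell$. By Cauchy–Schwarz, (2.1) also holds for elements of $H^1$. Together with Lemma 3.1 and $L/\ell\asymp\rho^{-1/2}$, this gives (a). The first bound of (d) follows from (a).

For the first bound of (c), write $S=S(\rho)$. Pointwise,
$$|\Theta_\rho|\lesssim\rho^{-1/2-}\big(|Sz|^\alpha\wedge\ell^{\alpha-1}|Sz|\big)+\ell^{\alpha-1}|DSz|.$$
The minimum is at most $\ell^{\alpha-1/2}|Sz|^{1/2}$. It remains to use $\|Sz\|_\infty^2\lesssim\|z\|\|z\|_{H^1}\lesssim\vartheta^4$ and $\|DSz\|\lesssim\vartheta$.

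Now let $\rho\ge\eta^2$, and set
$$\zeta=(\sigma/\ell^2,\ \Lambda_\rho,\ m/\ell,\ \ell Dm,\ \ell\partial m).$$
Lemma 3.1 and (2.2) give $\|\hat\zeta\|\lesssim e_\rho$. At each point, the four quantities
$$\ell\mathcal N_\rho,\qquad \ell^2A_\rho,\qquad g_\sigma(m),\qquad \ell^2\partial(g_\sigma(m))$$
are smooth functions of $\zeta$, and these functions are the same for both schemes. Since $\partial_\sigma\varphi_\sigma=\frac12\Delta\varphi_\sigma$, they and their derivatives are $O(\rho^{0-})$ on the convex hull of the relevant values. For the last three, the bound improves to $O(\rho^{0-}\ell|\varphi|_\ell)$, except for the undifferentiated $g_\sigma(m)$. The mean value theorem and Section 3.1 give (b).

Adding $z$ to $u$ changes $\zeta$ by $\mathbf z=(0,0,Sz/\ell,\ell DSz,\ell\partial Sz)$, and $\|\hat{\mathbf z}\|\lesssim\rho^{-1/4}(\|\hat z\|+\eta)$. In (c) we have, pointwise,
$$|\hat\Theta_\rho|\lesssim\rho^{-1/2-}\big(\ell^\alpha|\hat\zeta|\,(1\wedge|\mathbf z|)+|\hat{\mathbf z}|\big).$$
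Since $\|\mathbf z\|_\infty\lesssim\vartheta^2/\ell+\vartheta$, we have $1\wedge|\mathbf z|\lesssim\vartheta\ell^{-1/2}$. This proves (c).

In (d), $\mathbf z$ and $\mathbf z'$ are $O(\rho^{1/2-})$ in $L^2$ and $O(\rho^{1/4-})$ in $L^\infty$. The integral form of the Taylor remainder gives
$$\ell\|\hat{\mathcal T}\|_{L^1}\lesssim\rho^{3/4-}\|\hat\zeta\|+\rho^{1/2-}\|\hat{\mathbf z}\|,$$
which is the claim. ∎

## 4. Probabilistic tools

We write $\mathbb E_s$ for conditional expectation given $\mathcal F_s$.

**Lemma 4.1.** *For every $q\ge1$, $\mathbb E\sup_{0\le t\le T}\mathcal K(t)^q\lesssim1$. For $s\le t$, $\mathbb E_s\mathcal K(t)^q\lesssim1+\mathcal K(s)^q$.*

**Proof.** By (3.1), (3.2) and the Itô isometry, the pointwise standard deviations of the Gaussian fields in (2.1) and (2.2) obey those bounds with $\kappa=0$. They also decay exponentially for large $\rho$. On each dyadic range of $\rho$, the fields are Hölder continuous in $(t,x,\rho)$ in mean square, with a fixed exponent and a constant polynomial in $\bar\rho^{-1}$. Interpolate between the two bounds, apply Kolmogorov's criterion, and sum over the ranges. This proves the first claim.

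For the second, write $X(t)=S(t-s)X(s)+Z$, and likewise for $X'$. The semigroups do not increase $\mathcal K$. The pair $(Z,Z')$ is independent of $\mathcal F_s$, and $\mathbb E\mathcal K(Z,Z')^q\le\mathbb E\mathcal K(t)^q$ by Jensen's inequality. ∎

**Lemma 4.2.** *Let $b-a\le\tau$. Let $O(r,t)$ be progressively measurable in $t$ and of the form $z\mapsto\mathsf a\,\mathsf Bz$, with $\mathsf a$ a matrix function and $\mathsf B$ a bounded operator on $L^2$. Suppose $\|\mathsf a\|\|\mathsf B\|$ has $L^q(\Omega)$ norm at most $k(r-t)$, where $q\ge2$. Then*
$$\int_a^bS(b-r)\int_a^rO(r,t)\,dW(t)\,dr$$
*has norm $O(\tau^{1/4}\|k\|_{L^1(0,\tau)})$ in $L^q(\Omega;L^2)$. With $\hat S$ in place of $S$, the bound is $O(\eta\tau^{1/4}\|k\|_{L^2(0,\tau)})$. Both statements also hold conditionally on $\mathcal F_a$.*

**Proof.** The double integral is understood with the $r$-integration performed first. We have $\|S(t)O\|_{\rm HS}\lesssim\varpi(t)\|\mathsf a\|\|\mathsf B\|$ with $\varpi(t)=t^{-1/4}$. For $\hat S$ the same holds with $\varpi(t)=\eta t^{-3/4}$. The Burkholder–Davis–Gundy and Minkowski inequalities bound the norm by $\|\varpi*k\|_{L^2(0,\tau)}$. Apply Young's inequality. ∎

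For $t\ge s$ put
$$U_s^y(t)=X(t)+S(t-s)y,\qquad U_s(t)=U_s^{v(s)}(t)=u(t)-V_{s,t}.$$
Given $a<r$ and a dyadic number $\tau<r-a$, we write
$$s=a\vee(r-2\tau),\qquad Z_\tau(r)=\mathcal N_\tau(u(r-\tau))-\mathcal N_\tau(U_s(r-\tau)). \tag{4.1}$$
The intervals $[s,r-\tau)$ partition $[a,r)$. On each of them, set $\tilde U_r(t)=U_s(t)$. All sums over $\tau$ are dyadic.

**Lemma 4.3.** *We have $V_{a,b}=P_{a,b}+R_{a,b}$, where*
$$P_{a,b}=\int_a^bS(b-r)\Big(\mathcal N_{r-a}(u(a))+\int_a^rd\mathcal N_{r-t}(\tilde U_r(t))\,Q\,dW(t)\Big)dr,$$
$$R_{a,b}=\sum_{\tau<b-a}\int_{a+\tau}^bS(b-r)Z_\tau(r)\,dr .$$
*The same expansion holds for $\int_a^bS(b-r)N(u(r))\,dr$ when $N$ is built from any other bounded measurable coefficients, with $u$ unchanged.*

**Proof.** The process $t\mapsto\mathcal N_{r-t}(U_s(t))=\mathbb E_tN(U_s(r))$ is a martingale. Itô's formula therefore gives
$$\mathcal N_\tau(u(r-\tau))-\mathcal N_{r-s}(u(s))=Z_\tau(r)+\int_s^{r-\tau}d\mathcal N_{r-t}(U_s(t))\,Q\,dW(t).$$
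Sum over $\tau\ge\tau_0$, integrate in $r$, and let $\tau_0\to0$. In the rest of this proof, constants may depend on $\varepsilon$.

Since $\|N(u)\|\lesssim1+\|u\|$, all moments of $\sup_t\|u(t)\|$ are finite, and $V_{a,b}$ is $O(b-a)$ in every moment. Lemma 4.2 gives convergence of the stochastic terms. It remains to show that $\mathcal N_\tau(u(r-\tau))\to N(u(r))$ in $L^1(\Omega\times\mathbb T)$. For continuous coefficients this follows from the definition in (3.5).

In general, let $\pi_\tau$ be the law of $U_{r-\tau}(r,x)$ under $\mathbb P\otimes dx$. Given $\mathcal F_{r-\tau}$, the variables $U_{r-\tau}(r,x)$ and $U_{r-2\tau}(r,x)$ are Gaussian. Their common variance is $\gtrsim\tau$, and their means differ by $S(\tau)V_{r-2\tau,r-\tau}(x)$. Thus $\|\pi_\tau-\pi_{2\tau}\|_{\rm TV}\lesssim\tau^{1/2}$, and $\pi_\tau$ converges in total variation to the law $\pi$ of $u(r,x)$.

Now approximate the coefficients in $L^2(\pi)$ by bounded continuous ones. By Cauchy–Schwarz, the resulting errors in $\mathcal N_\tau(u(r-\tau))$ and $N(u(r))$ are bounded by the $L^2(\pi_\tau)$ and $L^2(\pi)$ distances between the coefficients. ∎

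**Proposition 4.4.** *We have $\mathbb P(\Omega_T^c)\le C/K$.*

**Proof.** Fix $q\ge2$, and let $\|\cdot\|_q$ be the norm of $L^q(\Omega;L^2)$. Set
$$\mathcal V(t)=\sup_{a<b\le t}\frac{\|V_{a,b}\|_q}{|b-a|L(b-a)},\qquad\mathcal Y(t)=\sup_{s\le t}\|v(s)\|_{L^q(\Omega;H^1)}.$$
Both are finite for each $\varepsilon$.

The part $F_\delta(u)+g_\delta(u)Dv$ of $N(u)$ has norm $O(1+\mathcal Y)$. The remaining part $g_\delta(u)DX$ has norm $O(\varepsilon^{-1/2})$, which suffices when $b-a\le\varepsilon^2$.

For longer intervals, expand $g_\delta(u)DX$ as in Lemma 4.3. The only change is that $DS(\rho)X$ replaces $Dm$ in $\mathcal N_\rho$ and $A_\rho$. This Gaussian field has pointwise moments $O(L(\rho))$. By Lemma 4.2, the term corresponding to $P$ is $O(|b-a|^{3/4})$. The term corresponding to $Z_\tau$ is bounded pointwise by a multiple of
$$\big(|DS(\tau)X(r-\tau)|+L\big)\Big(1\wedge\frac{|S(\tau)V_{s,r-\tau}|}{\ell}\Big).$$
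By $1\wedge x\le x^{3/4}$ and Hölder's inequality, its norm is $O(\tau^{1/8}\mathcal V^{3/4})$. Hence $\mathcal V\lesssim1+\mathcal Y+\mathcal V^{3/4}$, and so $\mathcal V\lesssim1+\mathcal Y$.

Splitting (3.3) at $t_j=\theta$ gives $\mathcal Y(t)\lesssim1+\theta^{1/4}\mathcal V(t)+\mathcal V((t-\theta)_+)$. Choosing $\theta$ small and iterating, we obtain $\mathcal V(T)\lesssim1$.

Finally, $\|V_{a,b}\|\le\|V_{a,s}\|+\|V_{s,b}\|$. Dyadic chaining with $q$ large therefore bounds the expectation of the best constant in (2.3). Lemma 4.1 and Markov's inequality finish the proof. ∎

**Remark 4.5.** For measurable coefficients, (1.2) has a probabilistically weak solution. Indeed, fix $\varepsilon$ and let $\delta\to0$. The processes $V_{0,\cdot}$ are tight in $C([0,T];L^2)$. The total variation bound in Lemma 4.3 makes the laws $\pi$ absolutely continuous uniformly in $\delta$. One can therefore pass to the limit in the equation along a Skorokhod representation.

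The next result replaces a functional of the solution by its Gaussian average.

**Proposition 4.6.** *Fix $a<b$ and $\tau\lesssim\theta\lesssim1$. For $r\in(a+\tau,b]$, let $s$ be as in (4.1) and $s_0=(s-\theta)_+$. Let $\Psi_r(y,y')\in L^1(\mathbb T)$ be a measurable function of $X(s)+y$, of $X'(s)+y'$, of the increments of $W$ on $[s,r]$, and of $\mathcal F_{s_0}$-measurable parameters. Assume the following for arguments in any fixed ball of $H^1$.*

*(i) If $y$ is $\mathcal F_{s_0}$-measurable, then on $\Omega_{s_0}$ we have $(\mathbb E_{s_0}\|\Psi_r(y,y)\|_{L^1}^{2p})^{1/2p}\lesssim\mathfrak s_r$. If also $s\ge\theta$, then $\|\mathbb E_{s_0}\Psi_r(y,y)\|_{L^1}\lesssim\mathfrak m_r$. The variables $\mathbf 1_{\Omega_{s_0}}\mathfrak s_r$ and $\mathbf 1_{\Omega_{s_0}}\mathfrak m_r$ have $L^p$ norms at most $\mathfrak s$ and $\mathfrak m$.*

*(ii) If $y_1,y_2,y_3$ are $\mathcal F_s$-measurable and within $O(\eta^{3/2-})$ of one another in $L^2$ on $\Omega_s$, then $[\Psi_r(y_1,y_1)-\Psi_r(y_2,y_3)]_{s,1}\lesssim\eta^{1-}$.*

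*Then, for $\iota\in\{1/8,1/4\}$,*
$$\Big[\int_{a+\tau}^bS(b-r)\Psi_r(v(s),v(s))\,dr\Big]_b\lesssim|b-a|^{3/4}(\eta^{1-}+\mathfrak m)+\mathfrak s\,|b-a|^{3/4-\iota}\theta^{\iota-}.$$
*The same holds with $v'$ in place of $v$.*

**Proof.** Put $y=S(s-s_0)v(s_0)$, $t_j=2^{-j}(s-s_0)$ and $V^j=\mathbf 1_{\Omega_{s-t_j}}V_{s-2t_j,s-t_j}$. The process
$$\mathsf h(t)=\sum_{j\ge1}t_j^{-1}\mathbf 1_{[s-t_j,s]}(t)\,Q^{-1}\Pi S(t-s+t_j)V^j \tag{4.2}$$
is adapted. Its $L^2([s_0,s]\times\mathbb T)$ norm is at most $CK\theta^{1/4-\kappa}$.

Replacing $dW$ by $dW+\mathsf h\,dt$ adds $z=\Pi\sum_jS(t_j)V^j$ to $X(s)$, and some $z'$ to $X'(s)$. Both are bounded in $H^1$. By (3.2),
$$\|z-z'\|\lesssim\sum_j(1\wedge\eta^2/t_j)\,t_j^{3/4-}\lesssim\eta^{3/2-}.$$
On $\Omega_s$, (3.3) and (3.4) also give $\|v(s)-y-z\|\lesssim\eta^{3/2-}$. By (ii), we may replace the integrand by $\Xi_r=\mathbf 1_{\Omega_{s_0}}\Psi_r(y+z,y+z')$, at a cost $\eta^{1-}|b-a|^{3/4}$.

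Now $\Xi_r$ is $\mathbf 1_{\Omega_{s_0}}\Psi_r(y,y)$ evaluated at the shifted noise. The Girsanov density $\mathcal E$ and its inverse have bounded conditional moments, and $\mathbb E_{s_0}|\mathcal E-1|^2\lesssim\theta^{1/2-}$. Hence, on $\Omega_{s_0}$,
$$(\mathbb E_{s_0}\|\Xi_r\|_{L^1}^p)^{1/p}\lesssim\mathfrak s_r,\qquad\|\mathbb E_{s_0}\Xi_r-\mathbb E_{s_0}\Psi_r(y,y)\|_{L^1}\lesssim\theta^{1/4-}\mathfrak s_r. \tag{4.3}$$
For $s\ge\theta$, the means $\mathbb E_{s_0}\Xi_r$ thus contribute $O(|b-a|^{3/4}(\mathfrak m+\mathfrak s\theta^{1/4-}))$. The remaining $r$ fill an interval of length $O(\theta\wedge|b-a|)$, and their means contribute $O(\mathfrak s(\theta\wedge|b-a|)^{3/4})$.

For the centered part, divide $[a,b]$ into intervals of length at most $\theta$. Since $r-s_0\lesssim\theta$, the integrals of $S(b-r)(\Xi_r-\mathbb E_{s_0}\Xi_r)$ over these intervals form boundedly many martingale difference sequences in $L^2$. We have $\|S(t)\|_{L^1\to L^2}\lesssim t^{-1/4}$. Burkholder's inequality therefore bounds their sum by a multiple of $\mathfrak s|b-a|^{1/4}(\theta\wedge|b-a|)^{1/2}$. Each of these contributions is within the stated bound. ∎

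## 5. Convergence of the approximations

Throughout this section, $y$ and $\tilde y$ lie in a fixed ball of $H^1$. We put $\chi=1\vee\eta^{1/2}\tau^{-1/4}$, so that $\ell(\tau)^{-1}\lesssim\tau^{-1/4}\chi$.

### 5.1. The first-order terms

Define the first Picard iterate
$$Y_{a,b}(y)=\int_a^bS(b-r)N(U_a^y(r))\,dr .$$

**Lemma 5.1.** *Let $b-a\le\tau$, and let $y,\tilde y$ be $\mathcal F_a$-measurable. The following bounds hold in every conditional moment given $\mathcal F_a$. They require only $\|\varphi\|_\infty\lesssim1$, and their constants are polynomial in $\mathcal K(a)$:*
$$\|Y_{a,b}(y)\|\lesssim\tau^{3/4-},\qquad\|Y_{a,b}(y)-Y'_{a,b}(y)\|\lesssim\eta^{1-}\tau^{1/4}, \tag{5.1}$$
*and, if $\tau\ge\eta^3$,*
$$\|Y_{a,b}(y)-Y_{a,b}(\tilde y)\|\lesssim\tau^{1/2-}\chi\|y-\tilde y\|+\tau^{1/4}\eta^{2-}, \tag{5.2}$$
$$\mathbf 1_{\Omega_b}\|V_{a,b}-Y_{a,b}(v(a))\|\lesssim\tau^{5/4-}\chi+\tau^{1/4}\eta^{2-}. \tag{5.3}$$
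*Moreover, for $\varphi\in\mathcal C^\alpha$ and $\hat Y_{a,b}=Y_{a,b}(v(a))-Y'_{a,b}(v'(a))$,*
$$[\hat P_{a,b}]_b\lesssim\eta^{1-}\tau^{1/4}+\tau^{1/2-}\mathfrak D_b, \tag{5.4}$$
$$[\hat P_{a,b}-\hat Y_{a,b}]_b\lesssim\eta^{\gamma-}\tau^{1/2-}+\tau^{5/8-}\mathfrak D_b. \tag{5.5}$$

**Proof.** The term $Y$ has the same representation as $P$, with $U_a^y$ in place of $u$ and $\tilde U_r$. We write $\rho$ for $r-a$ in its first term and for $r-t$ in its second. The random constants of Lemma 3.2 are controlled by Lemma 4.1. For estimates on $\Omega_b$ we instead insert $\mathbf 1_{\Omega_t}$ into the stochastic integrands. This does not change the integrals on $\Omega_b$.

The first bound in (5.1) follows from Lemmas 3.2(a) and 4.2.

To compare the schemes, estimate the range $\rho\le\eta^2$ for each scheme separately. It contributes $O(\eta^{1-}\tau^{1/4})$. For $\rho\ge\eta^2$, change in turn the outer semigroup, the operators $(SQ,\rho^{1/2}DSQ)$, and the coefficients. Lemmas 3.2(b) and 4.2 bound the total by a multiple of
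$$\eta^{1-}\tau^{1/4}+\int_{\eta^2\wedge\tau}^\tau(\rho^{-1/4}+\tau^{1/4}\rho^{-1/2})\,e_\rho\,d\rho,$$
with $e_\rho$ replaced by a bound on its moment. This proves the rest of (5.1) and (5.4).

For (5.2), bound the two stochastic integrands separately when $\rho\le\eta^4$. This contributes $\tau^{1/4}\eta^{2-}$. On the remaining range, use the Lipschitz bound for $\mathbf A_\rho$ and
$$\int_{\eta^4}^\tau\rho^{-1/2-}\ell(\rho)^{-1}d\rho\lesssim\tau^{1/4-}\chi .$$
The first terms differ by $O(\tau^{1/2-}\|y-\tilde y\|)$.

In $P_{a,b}-Y_{a,b}(v(a))$ the first terms cancel. The arguments of the stochastic integrands differ by $z=S(t-s)V_{a,s}$, for some $s\in[a,t]$. By (3.4), the argument for (5.2) bounds $P-Y$ by the right side of (5.3). Also, Lemma 3.2(a) gives
$$\|Z_{\tau'}(r)\|\lesssim(\tau')^{1/4-}\quad\text{on }\Omega_r \tag{5.6}$$
for every dyadic $\tau'$. Hence $\|R_{a,b}\|\lesssim\tau^{5/4-}$ on $\Omega_b$, and (5.3) follows.

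For (5.5), apply Lemma 3.2(c) to this $z$, with $\vartheta=\tau^{1/4-}$. The range $\rho\le\eta^2$ contributes
$$\tau^{1/4}\vartheta\int_0^{\eta^2}\rho^{-1/2-}(\rho/\eta)^{\alpha/2-1/4}d\rho\lesssim\tau^{1/2-}\eta^{\gamma-}.$$
For $\rho\ge\eta^2$, put $k(\rho)=\vartheta\rho^{\alpha/4-5/8-}$. Changing the outer semigroup costs $\eta\tau^{1/4}\|k\|_{L^2(\eta^2,T)}\lesssim\tau^{1/2-}\eta^{\gamma-}$. The other changes cost
$$\tau^{1/4}\int_{\eta^2\wedge\tau}^\tau\Big(k(\rho)\big(\eta^{1-}\rho^{-1/2}+\rho^{-1/4-}\mathfrak D_b\big)+\rho^{-3/4-}\big(\tau^{1/8}\mathfrak D_b+\eta\big)\Big)d\rho .$$
This is bounded by the right side of (5.5). ∎

### 5.2. The second-order term

With $s$ as in (4.1), set
$$B_\tau(r;y)=M_\tau(U_s^y(r-\tau))\,Y_{s,r-\tau}(y).$$
This expression is bilinear in the coefficients. We write $B[\varphi^1,\varphi^2]$ when $M$ is built from $\varphi^1$ and $Y$ from $\varphi^2$.

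**Lemma 5.2.** *Let $\tau\ge\eta^3$ and $\|\varphi^i\|_\infty\lesssim1$. In conditional moments given $\mathcal F_s$, with constants polynomial in $\mathcal K(s)$, the term $B=B_\tau[\varphi^1,\varphi^2]$ satisfies*
$$\|B(y)\|_{L^1}\lesssim\tau^{1/2-}|\varphi^1|_\ell\|\varphi^2\|_\infty, \tag{5.7}$$
$$\|B(y)-B'(y)\|_{L^1}\lesssim\eta^{1-}|\varphi^1|_\ell\|\varphi^2\|_\infty\qquad(\tau\ge\eta^2), \tag{5.8}$$
$$\|B(y)-B(\tilde y)\|_{L^1}\lesssim\tau^{0-}\chi^2\|y-\tilde y\|+\eta^{1-}. \tag{5.9}$$

**Proof.** Multiply the bounds on $M$ in Lemma 3.2 by (5.1) and (5.2). In (5.9) we use $\chi\tau^{-1/4}\eta^2\le\eta$. ∎

Since $\chi^2\le\eta^{-1/2}$, the bound (5.9) verifies hypothesis (ii) of Proposition 4.6 in each application below. Set $B_\tau(r)=B_\tau(r;v(s))$ for $\tau\ge\eta^3$, and $B_\tau(r)=0$ otherwise.

**Proposition 5.3.** *For $\eta^3\le\tau<b-a$,*
$$\Big[\int_{a+\tau}^bS(b-r)\hat B_\tau(r)\,dr\Big]_b\lesssim\eta^{\beta-}|b-a|^{1/2}+\tau^{1/24-}|b-a|^{5/8}\mathfrak D_b .$$

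**Proof.** *Step 1: changing the scheme.* If $\tau\ge\eta^2$, let $\Psi(y,y')=B(y)-B'(y')$. If $\tau<\eta^2$, we estimate the two schemes separately, and by symmetry take $\Psi(y,y')=B(y)$. In both cases,
$$\|\Psi[\varphi^1,\varphi^2](y,y)\|_{L^1}\lesssim\eta^{0-}(\eta\wedge\tau^{1/2})\,|\varphi^1|_\ell\|\varphi^2\|_\infty \tag{5.10}$$
in conditional moments. The lower bounds on $\ell$ give
$$(\eta\wedge\tau^{1/2})\,\ell^{-x}\lesssim\eta^{1-x/2}\qquad(0\le x\le1). \tag{5.11}$$

Let $\mathsf P_\lambda$ be a smooth Fourier cutoff on $\mathbb R^n$, obtained by scaling, whose symbol equals $1$ on the ball of radius $\lambda$ and vanishes outside radius $2\lambda$. Choose a dyadic $\lambda_*\ge2$ with $\lambda_*\asymp1/\ell$. Write $\varphi=\sum_{1\le\lambda\le\lambda_*}\varphi^{(\lambda)}$ over dyadic $\lambda$, where
$$\varphi^{(1)}=\mathsf P_1\varphi,\qquad\varphi^{(\lambda)}=(\mathsf P_\lambda-\mathsf P_{\lambda/2})\varphi,\qquad\varphi^{(\lambda_*)}=(1-\mathsf P_{\lambda_*/2})\varphi .$$
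There are $O(1+|\log\eta|)$ pieces, and $|\varphi^{(\lambda)}|_\ell\lesssim\lambda^{1-\alpha}$.

The term $\Psi[\varphi^{(1)},\varphi]$ is $O(\eta^{1-})$. For $\lambda>1$, split the second argument at frequency $c_0\lambda$, where $c_0=e^{-T}/8$. By (5.10) and (5.11), the resonant part satisfies
$$\|\Psi[\varphi^{(\lambda)},(1-\mathsf P_{c_0\lambda})\varphi]\|_{L^1}\lesssim\eta^{0-}(\eta\wedge\tau^{1/2})\lambda^{1-2\alpha}\lesssim\eta^{\beta-}.$$

To the other part, $\Psi[\varphi^{(\lambda)},\mathsf P_{c_0\lambda}\varphi]$, we apply Proposition 4.6 with
$$\theta=\lambda^{-2+\kappa}\gtrsim\tau,\qquad\mathfrak s=\eta^{0-}(\eta\wedge\tau^{1/2})\lambda^{1-\alpha}.$$
We claim that one may take $\mathfrak m=\mathfrak s/\lambda$.

Suppose $s\ge\theta$. The zero mode of the noise on $[s_0,s]$ adds the same constant $z\in\mathbb R^n$ to $X(s)$ and $X'(s)$. This constant is Gaussian with variance $\asymp\theta$. It is independent of $\mathcal F_{s_0}$ and of the other noise entering $\Psi$. Let $\Phi(z)$ be the conditional mean of $\Psi(y,y)$ given $\mathcal F_{s_0}$ and $z$. Since $\mathcal K$ ignores common constants, $\sup_z\|\Phi(z)\|_{L^1}\lesssim\mathfrak s$ on $\Omega_{s_0}$.

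The variable $z$ shifts the argument of the outer coefficient by $e^{-(r-s)}z$. It shifts that of the inner coefficient by $e^{-(t-s)}z$, where $t\in[s,r-\tau]$. It enters nowhere else. So $\Phi$ is a superposition of products whose frequencies in $z$ have modulus at least
$$e^{-T}\lambda/2-2c_0\lambda=e^{-T}\lambda/4 .$$
When integrating $\Phi$ against the density of $z$, we may therefore apply $1-\mathsf P_{c_0\lambda/2}$ to that density. The result has $L^1$ norm $O((\theta\lambda^2)^{-j})$ for every $j$. This proves the claim.

Proposition 4.6 with $\iota=1/4$ now bounds the contribution of this part by a multiple of
$$\big(\eta^{1-}+\eta^{0-}(\eta\wedge\tau^{1/2})\lambda^{1/2-\alpha}\big)|b-a|^{1/2}\lesssim\eta^{\gamma-}|b-a|^{1/2}. \tag{5.12}$$
This completes the proof for $\tau<\eta^2$.

*Step 2: changing the solution.* For $\tau\ge\eta^2$ it remains to treat $B'(v(s))-B'(v'(s))$. Take $\theta=\tau^{1/3}$ and
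$$w=\Pi S'(s-s_0)\hat v(s_0).$$
On $\Omega_s$ we have $\|\hat v(s)-w\|\lesssim\|\hat V_{s_0,s}\|+\eta$. By (5.9), replacing $B'(v(s))$ by $B'(v'(s)+w)$ costs $O(\tau^{1/24-}\mathfrak D_b+\eta^{1-})$ in the integrand.

Apply Proposition 4.6, along $v'$, to $\Psi(y,y')=B'(y'+w)-B'(y')$. By (5.9), we may take $\mathfrak s=\tau^{0-}\mathfrak D_b+\eta^{1-}$.

When $s\ge\theta$, adding $w$ to $X'(s)$ is the effect of the Cameron–Martin shift $\theta^{-1}(Q')^{-1}\Pi S'(t-s_0)\hat v(s_0)$ on $[s_0,s]$. This shift has norm $O(\theta^{-1/2}\|\hat v(s_0)\|)$. Hence (5.7) gives
$$\|\mathbb E_{s_0}\Psi(y,y)\|_{L^1}\lesssim\tau^{1/4-}\theta^{-1/2}\|\hat v(s_0)\|.$$
Here we use the Cameron–Martin formula if the shift has norm at most one, and (5.7) directly otherwise. So we may take $\mathfrak m=\tau^{1/12-}\mathfrak D_b$. The choice $\iota=1/8$ finishes the proof. ∎

### 5.3. The remainder

Write $U=U_s(r-\tau)$, $V=V_{s,r-\tau}$ and $Y=Y_{s,r-\tau}(v(s))$. By (3.6),
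$$Z_\tau=\partial C_\tau+B_\tau+E_\tau,\qquad C_\tau=g_{\sigma_\tau}(S(\tau)U)\,JS(\tau)V.$$
Here $E_\tau=M_\tau(U)(V-Y)+\mathcal T$ for $\tau\ge\eta^3$, and $E_\tau=M_\tau(U)V+\mathcal T$ otherwise. The term $\mathcal T$ is the Taylor remainder of Lemma 3.2(d), with $u=U$ and $z=V$.

**Lemma 5.4.** *We have*
$$\sum_{\tau<\eta^2}\sup_{a,r}\big([C_\tau(r)]_r+[E_\tau(r)]_{r,1}\big)\lesssim\eta^{\gamma-}. \tag{5.13}$$
*For $\tau\ge\eta^2$,*
$$[\hat C_\tau(r)]_r\lesssim\eta^{1-}+\tau^{1/8-}\mathfrak D_r,$$
$$[\hat E_\tau(r)]_{r,1}\lesssim\eta^{\gamma-}+\tau^{1/8-}\mathfrak D_r+\tau^{-1/2-}[\hat R_{s,r-\tau}]_{r-\tau}.$$

**Proof.** On $\Omega_r$, (2.3) and Lemma 3.2 give $\|C_\tau\|+\|\mathcal T\|_{L^1}\lesssim\tau^{3/4-}$ and
$$\|M_\tau V\|\lesssim\tau^{-1/4-}\ell^{\alpha-1}\tau L\lesssim\tau^{(1+\alpha)/4-}.$$
The last bound sums over $\tau<\eta^3$ to $O(\eta^{\gamma-})$. For $\eta^3\le\tau<\eta^2$, (5.3) gives
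$$[M_\tau(V-Y)]_r\lesssim\chi^2\tau^{3/4-}+\chi\tau^{-1/4-}\eta^{2-}\lesssim\eta^{1-}.$$
This proves (5.13).

Let $\tau\ge\eta^2$. Since $\|JS(\tau)V\|_\infty\lesssim\tau^{1/2-}$, Lemma 3.2(b) and (d) give
$$\|\hat C_\tau\|+\|\hat{\mathcal T}\|_{L^1}\lesssim\eta^{1-}+\tau^{1/4-}\|\hat v(s)\|+\tau^{0-}\|\hat V\|.$$
The rest of $\hat E_\tau$ is
$$\hat M_\tau(V'-Y')+M_\tau(\hat P-\hat Y)+M_\tau\hat R,$$
with all increments taken over $[s,r-\tau]$. For the first term, use Lemma 3.2(b) and apply (5.3) conditionally on $\mathcal F_s$. This gives $O(\eta^{1-}+\tau^{1/2-}\mathfrak D_r)$. For the other two, use $\|M_\tau\|\lesssim\tau^{-1/2-}$ and (5.5). ∎

**Proposition 5.5.** *The estimate (2.4) holds.*

**Proof.** Fix $t$. For $\tau\ge\eta^2$ let $\mathfrak e_\tau=\sup_{a,\,r\le t}[\hat E_\tau(r)]_{r,1}$. By (5.6), replacing $S'$ by $S$ in $R'_{a,b}$ costs $O(\eta|b-a|^{1/2})$. Proposition 5.3 and Lemma 5.4 then give, for $b\le t$,
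$$[\hat R_{a,b}]_b\lesssim\eta^{\beta-}|b-a|^{1/2}+|b-a|^{5/8-}\mathfrak D_t+|b-a|^{3/4}\sum_{\eta^2\le\tau<b-a}\mathfrak e_\tau. \tag{5.14}$$
Inserting this into Lemma 5.4, we obtain
$$\mathfrak e_\tau\lesssim\eta^{\beta-}+\tau^{1/8-}\mathfrak D_t+\tau^{1/4-}\sum_{\eta^2\le\tau'<\tau}\mathfrak e_{\tau'} .$$
The coefficients $\tau^{1/4-}$ are summable, and there are $O(1+|\log\eta|)$ scales. The discrete Gronwall inequality yields $\sum_\tau\mathfrak e_\tau\lesssim\eta^{\beta-}+\mathfrak D_t$. Take $t=b$ in (5.14) and add (5.4). ∎

### 5.4. Identification of the limit

We prove (1.4). Take $\delta=\varepsilon$ in the scheme and fix $t$. Let $\tilde\varphi=(\tilde F,\tilde g)$ be bounded and measurable, and let $\tilde N,\tilde{\mathcal N}$ be built from it. For dyadic $\tau<t$,
$$\Big[\int_0^tS(t-r)\tilde N(u(r))\,dr-\int_\tau^tS(t-r)\tilde{\mathcal N}_\tau(u(r-\tau))\,dr\Big]_T\lesssim\tau^{1/4-}\|\tilde\varphi\|_\infty. \tag{5.15}$$
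Indeed, the difference consists of the terms in Lemma 4.3 at scales up to $\tau$. These are bounded by Lemmas 3.2(a) and 4.2 and by (5.6).

Let $\varepsilon\to0$ with $\tau$ fixed. By Lemma 3.1, the second integral converges in probability to
$$I_\tau[\tilde\varphi]=\int_\tau^tS_0(t-r)\big(\tilde F_\sigma(m)+\tilde g_\sigma(m)\partial m-\Lambda\operatorname{div}\tilde g_\sigma(m)\big)dr,$$
where $m=S_0(\tau)\bar u(r-\tau)$ and $\sigma\asymp\tau^{1/2}$ is the limit of $\sigma_\tau$.

By (5.15) and Proposition 4.4, $I_\tau[\tilde\varphi]$ converges in probability to some $I[\tilde\varphi]$ as $\tau\to0$, uniformly over $\|\tilde\varphi\|_\infty\le1$. For the same reason, $I[\varphi]=\bar v(t)-S_0(t)v_0$. For fixed $\tau$ we have $I_\tau[\varphi_\delta]\to I_\tau[\varphi]$ as $\delta\to0$. By uniformity, $I[\varphi_\delta]\to I[\varphi]$.

If $g=\nabla G$, the middle term of $I_\tau[\varphi_\delta]$ is $\partial G_{\delta+\sigma}(m)$. Move this derivative onto $S_0$ and let $\tau\to0$. This identifies $I[\varphi_\delta]$ with the integral in (1.4). ∎

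## 6. Optimality of the rate

**Proof of Theorem 1.5(b).** The first Fourier mode of $u_\varepsilon$ is an Ornstein–Uhlenbeck process with drift coefficient $-2+(e^{i\varepsilon}-1)/\varepsilon=-2+i-\varepsilon/2+O(\varepsilon^2)$. The rescaled difference therefore converges to
$$-\tfrac12\int_0^Te^{(-2+i)(T-r)}\bar u^{(1)}(r)\,dr,$$
where $\bar u^{(1)}$ is the first mode of $\bar u$. This variable is Gaussian and nondegenerate. ∎

For part (a) we use a lacunary series. Coefficients of Weierstrass type also give lower bounds for SDE schemes [5].

**Proof of Theorem 1.5(a).** Put $\lambda_i=2^{i!}$, $A_i=\lambda_i^{-\alpha-1/\sqrt i}$, and
$$g_1(x)=\sum_iA_i\cos\lambda_ix,\qquad g_2(x)=\sum_iA_i\sin\lambda_ix .$$
Let $G(u)=(G_1(u_1),G_2(u_1))$, where $G_k$ is a primitive of $g_k$. Then $\nabla G\in\mathcal C^\alpha$.

Take $\lambda=\lambda_j$, $A=A_j$ and $\varepsilon=M_0\lambda^{-2}$, with a large constant $M_0$, and let $j\to\infty$. Since $\alpha<1/2$,
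$$A^2/\lambda=\varepsilon^{\beta+o(1)}\gg\varepsilon^{\gamma-}$$
when $\kappa$ is small. We may assume that $T\le1$ is small.

Write $\langle\cdot\rangle$ for the spatial average. Here $\Lambda=0$, so (1.4) gives $\langle\bar u-\psi\rangle=0$. The average of the second component of $(u_\varepsilon-\bar u)(T)$ is therefore $\mathcal I[g_2]$, where
$$\mathcal I[\phi]=\int_0^Te^{-(T-r)}\langle\phi(u_1)Du_1\rangle(r)\,dr .$$
We show that $\mathcal I[g_2]\gtrsim A^2/\lambda$ with probability bounded below. The tail $\sum_{i>j}A_i$ is smaller than every power of $\varepsilon$, so the terms with $i>j$ are negligible throughout.

*Step 1: the low frequencies of $g_2$.* Let $\phi=\sum_{i<j}A_i\sin(\lambda_i\,\cdot)$, so that $\|\phi\|_{\mathcal C^3}\le\varepsilon^{-o(1)}$. Write $\mathsf du=u(\cdot+\varepsilon)-u$. The error formula for the trapezoidal rule gives
$$\langle\phi(u_1)Du_1\rangle=\frac1{12\varepsilon}\langle\phi''(u_1)(\mathsf du_1)^3\rangle+O\big(\varepsilon^{-1}\|\phi\|_{\mathcal C^3}\|\mathsf du_1\|_\infty^4\big).$$
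In probability, $v$ is bounded in $H^1$, $u$ is bounded in $H^{1/2-\kappa}$, and $\|\mathsf dX\|_\infty\lesssim\varepsilon^{1/2-}$. So the error term is $O(\varepsilon^{1-})$. Replacing $(\mathsf du_1)^3$ by $(\mathsf dX_1)^3$ also costs $O(\varepsilon^{1-})$.

The spatial covariance of $\mathsf dX_1$ is $O(\varepsilon)$ in $L^\infty$ and $O(\varepsilon^2)$ in $L^1$. By Wick's formula, each Fourier coefficient of $(\mathsf dX_1)^3$ has second moment $O(\varepsilon^4)$, and these moments sum to $O(\varepsilon^3)$. Splitting at $|k|=1/\varepsilon$ gives
$$\mathbb E\|(\mathsf dX_1)^3\|_{H^{-1/2+\kappa}}^2\lesssim\varepsilon^{4-}.$$
By duality, $\mathcal I[\phi]=O(\varepsilon^{1-})$ in probability.

*Step 2: reduction to the resonant term.* Put $\mathsf s=A\sin(\lambda\,\cdot)$ and $\mathsf c=A\cos(\lambda\,\cdot)$. The equation for $u_1$ is autonomous. Hence $\mathcal I[\mathsf s]$ is the average of the second component of $V_{0,T}$ for the system with $\mathsf s$ in place of $g_2$. Apply Sections 4 and 5 to that system, with two identical schemes and $\eta=\varepsilon^{1-\kappa}$. From now on we consider only second components.

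Since $f=h=1$, we have $\sigma_\rho\asymp\rho^{1/2}$. Also $\mathsf s_\sigma=e^{-\lambda^2\sigma/2}\mathsf s$. Thus all terms at scales above $\eta^2$ are negligible. The rest of $P$ is $O(\eta^{1-})$, and (5.13) controls $C_\tau$ and $E_\tau$.

In $B_\tau[\mathsf s,g_1]$, the frequencies $\lambda_i$ with $i<j$ are separated from $\lambda$. The proof of (5.12) bounds their contribution by $\eta^{1-}\lambda^{1/2-\alpha}\lesssim\eta^{\gamma-}$. Consequently, in $L^p$ on $\Omega_T$,
$$\mathcal I[\mathsf s]=\sum_{\eta^3\le\tau<\eta^2}\int_\tau^Te^{-(T-r)}\,\mathsf b_\tau(r;v(s))\,dr+O(\varepsilon^{\gamma-}),\qquad\mathsf b_\tau=\langle B_\tau[\mathsf s,\mathsf c]\rangle. \tag{6.1}$$

*Step 3: the Gaussian computation.* At $y=0$ we can use pointwise Gaussian moments in place of $\mathcal K$, and no power $\kappa$ is lost. Lemma 4.2 shows that $Y$ is $O(A\tau^{3/4})$. The coefficients of $M_\tau$ are $O(A\lambda\tau^{-1/4}e^{-c\lambda^2\sqrt\tau})$ in all moments, since $\Lambda_\rho=0$. Hence
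$$\sum_\tau\sup_r\|\mathsf b_\tau(r;0)\|_{L^4(\Omega)}\lesssim\sum_\tau A^2\lambda\sqrt\tau\,e^{-c\lambda^2\sqrt\tau}\lesssim A^2/\lambda. \tag{6.2}$$
The scales outside $[\eta^3,\eta^2)$ contribute $o(A^2/\lambda)$.

For $\mathcal F_{r-\tau}$-measurable $z$, we have $d\mathcal N_\tau(X(r-\tau))z=\mathbb E_{r-\tau}[dN(X(r))S(\tau)z]$. Spatial derivatives have average zero. Summing over all scales therefore gives
$$\sum_{\tau<r}\mathbb E\,\mathsf b_\tau(r;0)=\mathbb E\big\langle A\lambda\cos(\lambda X_1)\,DX_1\,\mathsf y+\mathsf s(X_1)D\mathsf y\big\rangle(r),$$
where $\mathsf y(r)=\int_0^rS(r-t)(\mathsf c(X_1)DX_1)(t)\,dt$.

Let $\mathsf p_t(x)$ be the kernel of $S(t)$, and let $\Gamma(t,x)=\frac12\mathbb E(X_1(t,x)-X_1(0,0))^2$. Convert the trigonometric products into sums. The terms containing a sum of two values of $X_1$ are exponentially small in $\lambda^2$, because of the zero mode. Gaussian integration by parts evaluates the other terms as
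$$\frac{A^2\lambda}2\int_0^r\!\!\int_{\mathbb T}e^{-\lambda^2\Gamma}\Big(\mathsf p\,D^2\Gamma-\lambda^2\mathsf p\,(D\Gamma)^2+D\mathsf p\,D\Gamma\Big)dx\,dt. \tag{6.3}$$

For $t\le1$ and $|x|\le\pi$, we have $\Gamma\asymp|x|+\sqrt t$ and $|\partial\Gamma|\lesssim1$. Moreover $D\Gamma$ is odd in $x$. It follows that
$$D^2\Gamma\ge c\varepsilon^{-1}-C\varepsilon^{-2}\Gamma,\qquad|D\Gamma|\lesssim\Gamma/\varepsilon .$$
We also have $\|D\mathsf p_t\|_{L^1}\le\varepsilon^{-1}$, and $\iint\mathsf p\,e^{-\lambda^2\Gamma}\asymp\lambda^{-4}$ for $r\ge\lambda^{-4}$. For such $r$, the double integral in (6.3) is at least
$$c\,\varepsilon^{-1}\lambda^{-4}-C\varepsilon^{-2}\lambda^{-6}=\varepsilon^{-1}\lambda^{-4}(c-C/M_0).$$
Fix $M_0$ large. Then (6.3) is at least $c_1A^2/\lambda$, with $c_1>0$.

*Step 4: conclusion.* For each $(r,\tau)$, use the shift (4.2) with $s_0=0$. We may take $\Pi=1$, because $Q=1$. The shifted version $\Xi_{r,\tau}$ of $\mathsf b_\tau(r;0)$ then equals $\mathsf b_\tau(r;v(s))$ on $\Omega_T$.

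Suppose $KT^{1/4-\kappa}\le1$. As in (4.3), with $C$ independent of $K$ and $T$,
$$\|\Xi_{r,\tau}\|_{L^2(\Omega)}\le C\|\mathsf b_\tau(r;0)\|_{L^4(\Omega)},$$
$$|\mathbb E\,\Xi_{r,\tau}-\mathbb E\,\mathsf b_\tau(r;0)|\le CKT^{1/4-\kappa}\|\mathsf b_\tau(r;0)\|_{L^4(\Omega)}.$$
Let $\mathcal J$ be the sum in (6.1) with $\Xi_{r,\tau}$ as integrand. If $KT^{1/4-\kappa}$ is small and $j$ is large, Step 3 gives
$$\mathbb E\mathcal J\ge cTA^2/\lambda,\qquad\|\mathcal J\|_{L^2(\Omega)}\le CTA^2/\lambda .$$
By the Paley–Zygmund inequality, $\mathbb P(\mathcal J\ge cTA^2/2\lambda)\ge p_0$, where $p_0>0$ does not depend on $K$, $T$ or $j$.

First choose $K$ so that $\mathbb P(\Omega_1^c)\le p_0/2$, and then choose $T$ small. By Step 1 and (6.1),
$$\liminf_{j\to\infty}\mathbb P\big(\mathcal I[g_2]\ge cTA^2/4\lambda\big)\ge p_0/2 .$$
Since $A^2/\lambda=\varepsilon^{1/2+\alpha+o(1)}$, the theorem follows. ∎
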